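\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Fit{\mathbf{F}}
\newcommand\bz{\mathbf{z}}
\newcommand\ZZ{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[On maximal lattices]{On maximal lattices in automorphism groups of trees and right-angled buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 MR Subject Classification 20E08, 20E42, 22E40, 20B25.}

\begin{abstract}
Farb, Hruska and Thomas asked whether the automorphism group of a polyhedral complex admits maximal lattices. We show that the answer can be negative, even for a tree whose automorphism group has uniform lattices and no nontrivial compact normal subgroup, and that it is positive for all semiregular right-angled buildings of thickness at least $6$. Our examples also include lattices on regular trees that lie in no maximal lattice, and maximal lattices of arbitrarily small covolume.
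\end{abstract}

\maketitle

\section{Introduction}

Throughout, trees, buildings and polyhedral complexes are connected and locally finite, and $T_d$ denotes the regular tree of valency $d\geq3$. Let $X$ be such a complex, and let $G$ be a closed subgroup of $\Aut(X)$ with finitely many orbits on vertices. A subgroup $\Ga$ of $G$ is \emph{discrete} if its vertex stabilizers are finite. It is a \emph{lattice} if, in addition, its \emph{covolume} $\sum_v1/|\Ga_v|$ is finite, where $v$ runs over representatives of the $\Ga$-orbits on vertices. A lattice with finitely many orbits is \emph{uniform}. An \emph{overlattice} of a lattice $\Ga$ is a discrete subgroup of $G$ containing $\Ga$; it is again a lattice, and $\Ga$ has finite index in it. We call $\Ga$ \emph{maximal} if it has no overlattice other than itself.

In a connected semisimple Lie group without compact factors, the covolumes of lattices are bounded away from zero~\cite{KM}, and each lattice has only finitely many overlattices~\cite{Wang}. In particular, each lattice lies in a maximal one. For trees, Bass and Kulkarni~\cite{BK} constructed infinite ascending towers of lattices, and towers have since been found for many other trees~\cite{CR} and for right-angled buildings~\cite{Thomas}. The existence of a tower does not decide whether maximal lattices exist, and the following question appears in the problem list of Farb, Hruska and Thomas on the groups $G=\Aut(X)$.

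\begin{question}[{\cite[Question~41]{FHT}}]\label{que}
Does $G$ admit maximal lattices?
\end{question}

The positive examples recorded in~\cite{FHT} come from algebraic groups and from Goldschmidt's amalgams~\cite{Gold} for $T_3$. The answer is positive for every $T_d$, because a discrete vertex-transitive group that induces $S_d$ on the neighbors of a vertex has stabilizers of bounded order (see~\cite{Tutte,TW} and~\cite[Section~3.3]{BM00}). Burger and Mozes~\cite{BM14} proved an analog of Wang's theorem for certain irreducible lattices in products of trees. In higher rank no bound in terms of local actions can be expected: Morgan, Spiga and Verret~\cite{MSV} showed that for amalgams of rank at least $3$ such a bound exists only if all the local actions are regular. Other work on overlattices concerns their number~\cite{Lim} and the existence of common overlattices~\cite{BK,Shepherd}. We know of no earlier answer to Question~\ref{que} for Bourdon's hyperbolic buildings~\cite{Bourdon}, and of no earlier negative answer for a group that has lattices and no nontrivial compact normal subgroup.

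A related problem arises in the work of Li, Xia and Zhou~\cite{LXZ} on finite tetravalent graphs. To find the overgroups $H$ of a vertex-transitive group $M$, they use the factorization $H=MH_u$ to turn the question into one about a finite amalgam, and they follow the local action of normal subgroups through the graph. To produce examples, they vary the element reversing an arc within the normalizer of the arc stabilizer. Here we use the same factorization in proving that certain lattices have no overlattices. We use a construction resembling theirs, regluing along an arc by an element that centralizes its stabilizer, to prove that other lattices always have them.

To state the main theorem we recall two families of groups. Let $\Omega=\{1,\dots,d\}$, and color the edges of $T_d$ by $\Omega$ so that each color occurs once at each vertex. An automorphism $g$ of $T_d$ induces at each vertex $x$ a permutation $\sigma(g,x)$ of the colors. For $F\leq\Sym(\Omega)$, the \emph{universal group} of Burger and Mozes~\cite{BM00} is
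\[
U(F)=\{g\in\Aut(T_d)\mid\sigma(g,x)\in F\text{ for all vertices }x\}.
\]
It is vertex-transitive, and so has no nontrivial compact normal subgroup. Let $F^+$ be the subgroup of $F$ generated by its point stabilizers.

Next, take a finite simple graph with vertex set $I$, and an integer $q_i\geq2$ for each $i\in I$. The \emph{graph product} of the cyclic groups $Z_{q_i}$ is the quotient of their free product in which $Z_{q_i}$ and $Z_{q_j}$ commute whenever $i$ and $j$ are adjacent. The \emph{right-angled building} $X$ with these parameters has the elements of the graph product as \emph{chambers} and the left cosets of $Z_{q_i}$ as \emph{$i$-panels}. Every semiregular right-angled building of finite rank has this form~\cite{Davis,HP}. We write $\Aut(X)$ for the group of permutations of the chambers that carry $i$-panels to $\rho(i)$-panels for some permutation $\rho$ of $I$, and $\Aut_0(X)$ for the subgroup with $\rho=1$.

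\begin{theorem}\label{Thm}
The following statements hold.
\begin{enumerate}[\rm(a)]
\item\label{Thm:no} Let $F\leq\Sym(\Omega)$ be such that $F^+$ is nontrivial and intransitive, and all point stabilizers of $F$ are $p$-groups for one prime $p$. Then $U(F)$ contains uniform lattices, but no lattice in $U(F)$, uniform or not, is maximal.
\item\label{Thm:yes} Let $X$ be a right-angled building with $q_i\geq6$ for all $i\in I$. Then each of $\Aut_0(X)$ and $\Aut(X)$ has a chamber-transitive maximal lattice.
\end{enumerate}
\end{theorem}

Part~\eqref{Thm:no} applies, for instance, to every $p$-group $F$ that is not semiregular. Neither the intransitivity of $F^+$ nor the assumption on $p$-groups can be removed, as is shown by $F=S_3$ with $d=3$ and by Example~\ref{exam:eight}, respectively.

Section~\ref{sec:construct} contains the constructions behind part~\eqref{Thm:no}, and Section~\ref{sec:char} determines the overlattices needed for part~\eqref{Thm:yes}. Examples follow in Section~\ref{sec:examples}, and the proofs are assembled in Section~\ref{sec:sum}. The first two examples show that Question~\ref{que} has a negative answer in general.

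\begin{corollary}\label{cor-1}
There are infinitely many trees $X$, and there is a $2$-dimensional Davis complex $X$, such that $\Aut(X)$ contains uniform lattices, has no nontrivial compact normal subgroup, and admits no maximal lattice.
\end{corollary}

Bourdon's building $I_{r,q}$, with $r\geq5$, is the right-angled building of an $r$-cycle with all parameters equal to $q$. Its chambers are right-angled hyperbolic $r$-gons, and $\Aut(I_{r,q})$ is the full automorphism group of this polygonal complex.

\begin{corollary}\label{cor-2}
For all $r\geq5$ and $q\geq6$, the group $\Aut(I_{r,q})$ admits a maximal uniform lattice.
\end{corollary}

The same methods show that for regular trees, where maximal lattices do exist, they fail to have the two basic properties known from Lie groups.

\begin{theorem}\label{Thm2}
The following statements hold.
\begin{enumerate}[\rm(a)]
\item\label{Thm2:wang} If $d\in\{3,4\}$ or $d\geq7$, then $\Aut(T_d)$ has a uniform lattice that is contained in no maximal lattice.
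\item\label{Thm2:km} For every $k\geq3$, the group $\Aut(T_8)$ has a maximal uniform lattice of covolume $(7!)^{-k}$.
\end{enumerate}
\end{theorem}

We do not classify all complexes that admit maximal lattices. In particular, our arguments leave open Corollary~\ref{cor-2} for $q\in\{3,4,5\}$ and Theorem~\ref{Thm2}\,\eqref{Thm2:wang} for $d\in\{5,6\}$.

\section{Preliminaries}

Groups act on trees and buildings on the left, and $x^g=g^{-1}xg$. An \emph{arc} is an ordered pair of adjacent vertices, and $\bar f$ is the reverse of the arc $f$. The group that a vertex stabilizer induces on the neighbors is the \emph{local action}. For the theory of groups acting on trees we refer to~\cite{BL,Serre}.

We shall use two elementary facts without comment. Let $\Ga\leq H\leq\Aut(X)$, where $\Ga$ is transitive on vertices or on chambers, and let $v$ be a vertex or chamber accordingly. Then $H=\Ga H_v$, so that $|H:\Ga|=|H_v:\Ga_v|$. Moreover, $H_v$ contains no nontrivial normal subgroup of $H$.

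\begin{lemma}[{\cite{Tutte} and \cite[Theorem~4]{Pot}}]\label{lem:bound}
Let $H\leq\Aut(T_d)$ be discrete and vertex-transitive with local action $S_d$. Then $|H_v|\leq48$ if $d=3$, and $|H_v|\leq2^4\cdot3^6$ if $d=4$.
\end{lemma}

For a finite group $P$, let $\Fit(P)$ be its Fitting subgroup. A component of $P$ that does not lie in a given normal subgroup centralizes that subgroup. If $\Fit(P)=1$, then the components of $P$ are nonabelian simple, the socle of $P$ is their direct product, and the socle has trivial centralizer in $P$. These facts can be found in~\cite[Section~6.5]{KS}. We also note that, for $q\geq6$,
\begin{equation}\label{eq:noaction}
A_q\text{ has no nontrivial action on }A_{q-1}\text{ by automorphisms},
\end{equation}
since $A_q$ is simple and $|A_q|>|\Aut(A_{q-1})|$.

\begin{lemma}\label{lem:comp}
Let $P$ be a finite group that induces $S_q$ on a set of size $q\geq6$, with kernel $Q$ and point stabilizer $B$. Then $\Fit(P)=\Fit(B)=\Fit(Q)$. If this subgroup is trivial, then one of the following holds:
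\begin{enumerate}[\rm(a)]
\item\label{comp:a} $P$, $B$ and $Q$ have the same components;
\item\label{comp:b} there are normal subgroups $\widehat L\cong A_q$ of $P$ and $L=\widehat L\cap B\cong A_{q-1}$ of $B$ such that $P=\widehat LB$ and $C_P(\widehat L)=C_B(L)=Q$. The components of $P$ are $\widehat L$ and those of $Q$, and the components of $B$ are $L$ and those of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Neither $P/Q\cong S_q$ nor $B/Q\cong S_{q-1}$ has a nontrivial nilpotent normal subgroup, which gives the first assertion. Suppose that $\Fit(Q)=1$, and let $C=C_P(Q)$. Then $C\cap Q=Z(Q)=1$, so $C$ embeds in $P/Q$ as a normal subgroup. Every component of $P$ or of $B$ that is not contained in $Q$ lies in $C$. Thus~\eqref{comp:a} holds if $C=1$, and otherwise~\eqref{comp:b} holds with $\widehat L=[C,C]$.
\end{proof}

Let $P$ be a finite group with a subgroup $B$ of index $m\geq2$, and let $\psi$ and $\tau$ be elements of order $2$ acting, possibly trivially, on $B$ and on $P$ respectively. The group
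\begin{equation}\label{eq:amalgam}
(B\rtimes\langle\psi\rangle)*_B(P\rtimes\langle\tau\rangle)
\end{equation}
acts vertex-transitively on $T_{m+1}$, with $P$ as the stabilizer of a vertex $v$. The orbits of $P$ on the neighbors of $v$ have lengths $m$ and $1$, and contain $\psi v$ and $\tau v$ respectively. The action is faithful if and only if $B$ contains no nontrivial normal subgroup of $P$ that is invariant under both $\psi$ and $\tau$. Conversely, let $H\leq\Aut(T_{m+1})$ be discrete and vertex-transitive, and suppose that it contains involutions $\psi$ and $\tau$ such that $\psi v$ and $\tau v$ are neighbors of $v$ in $H_v$-orbits of lengths $m$ and $1$. Then $H$ has the form~\eqref{eq:amalgam} with $P=H_v$ and $B=H_v\cap H_{\psi v}$.

\begin{lemma}\label{lem:incl}
Let $H$ and $H^*$ be faithful groups of the form~\eqref{eq:amalgam}, given by $(P,B)$ and $(P^*,B^*)$ with the same index $m$. Suppose that $P\leq P^*$ and $B=P\cap B^*$, and that the actions of $\psi$ and $\tau$ on $B^*$ and $P^*$ extend those on $B$ and $P$. Then the two trees can be identified in such a way that $H\leq H^*$.
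\end{lemma}

\begin{proof}
The natural homomorphism $H\to H^*$ induces an equivariant map of trees. It is bijective on the neighbors of each vertex, and hence is an isomorphism.
\end{proof}

\section{Construction of overlattices}\label{sec:construct}

Throughout this section, $T=T_d$ and $F\leq\Sym(\Omega)$. We shall use the identity $\sigma(gh,x)=\sigma(g,hx)\sigma(h,x)$. The first lemma deals with lattices whose arc stabilizers are trivial, and adapts an idea of Bass and Kulkarni~\cite{BK}.

\begin{lemma}\label{lem:free}
Let $\Ga\leq U(F)$ have trivial arc stabilizers. Then $\Ga$ lies in a vertex-transitive subgroup $H$ of $U(F)$ such that $g\mapsto\sigma(g,v)$ is an isomorphism from $H_v$ onto $F$ for each vertex $v$.
\end{lemma}

\begin{proof}
A \emph{connection} $\kappa$ assigns to each arc $(x,y)$ an element $\kappa(x,y)\in F$ fixing the color of $\{x,y\}$, with $\kappa(y,x)=\kappa(x,y)^{-1}$. An element $g\in U(F)$ \emph{preserves} $\kappa$ if
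\begin{equation}\label{eq:conn}
\kappa(gx,gy)=\sigma(g,y)\kappa(x,y)\sigma(g,x)^{-1}\quad\text{for every arc }(x,y).
\end{equation}
The elements preserving $\kappa$ form a group $H$. Given vertices $v,w$ and $s\in F$, there is exactly one $g\in H$ with $gv=w$ and $\sigma(g,v)=s$. Indeed, working outwards from $v$, the pair $(gx,\sigma(g,x))$ determines $gy$ for each neighbor $y$ of $x$, and then~\eqref{eq:conn} defines $\sigma(g,y)\in F$ consistently with the color of $\{gx,gy\}$.

It remains to find a connection preserved by $\Ga$. Choose one edge $\{x,y\}$ in each $\Ga$-orbit. If no element of $\Ga$ reverses it, set $\kappa(x,y)=\kappa(y,x)=1$. Otherwise there is a unique element $\iota\in\Ga$ reversing it, and $\iota^2=1$. In this case set $\kappa(x,y)=\sigma(\iota,x)$ and $\kappa(y,x)=\sigma(\iota,y)$. These elements are mutually inverse and satisfy~\eqref{eq:conn} for $g=\iota$. As arc stabilizers in $\Ga$ are trivial, \eqref{eq:conn} extends $\kappa$ to a connection preserved by $\Ga$.
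\end{proof}

When an arc stabilizer is nontrivial, we reglue along that arc. The automorphisms obtained in this way are the twists of a graph of groups, as studied in~\cite{BJ,Levitt}. We need them as elements of $U(F)$, and for quotient graphs that may be infinite, so we construct them directly.

Let $\Ga\leq U(F)$ be discrete, let $\La$ be a normal subgroup of finite index in $\Ga$, and fix a vertex $v$ and an arc $e$. Let $\mathcal Z$ be the set of maps $\bz$ from the arcs of $T$ to $\La$ that are trivial outside $\Ga e\cup\Ga\bar e$ and satisfy
\[
\bz(f)\in Z(\La_f),\qquad\bz(\bar f)=\bz(f)^{-1},\qquad\bz(\lambda f)=\lambda\bz(f)\lambda^{-1}
\]
for all arcs $f$ and all $\lambda\in\La$. Since $\La$ has finitely many orbits on $\Ga e\cup\Ga\bar e$, the set $\mathcal Z$ is a finite abelian group under pointwise multiplication. For $\bz\in\mathcal Z$ and a walk with arcs $f_1,\dots,f_r$ from $x$ to $y$, the product
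\[
\zeta_\bz(x,y)=\bz(f_1)\cdots\bz(f_r)\in\La
\]
depends only on $x$ and $y$. Define $\delta_\bz(x)=\zeta_\bz(v,x)\,x$ for each vertex $x$.

\begin{lemma}\label{lem:twist}
The set $D=\{\delta_\bz\mid\bz\in\mathcal Z\}$ is a finite subgroup of $U(F)$, and $\Ga D$ is a discrete subgroup of $U(F)$. Moreover,
\begin{equation}\label{eq:twist}
\delta_\bz\lambda\delta_\bz^{-1}=\zeta_\bz(v,\lambda v)\,\lambda\quad\text{for all }\lambda\in\La.
\end{equation}
\end{lemma}

\begin{proof}
Write $\zeta=\zeta_\bz$ and $\delta=\delta_\bz$. For all vertices $x,y,w$ and all $\lambda\in\La$ we have
\[
\zeta(x,w)=\zeta(x,y)\zeta(y,w)\quad\text{and}\quad\zeta(\lambda x,\lambda y)=\lambda\zeta(x,y)\lambda^{-1}.
\]
If $y$ is adjacent to $x$, then $\zeta(x,y)$ fixes $y$. Hence $\delta$ agrees with $\zeta(v,x)\in U(F)$ on $x$ and its neighbors, and so $\delta$ is an automorphism of $T$ lying in $U(F)$. Also,
\[
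\delta(\lambda x)=\zeta(v,\lambda v)\zeta(\lambda v,\lambda x)\lambda x=\zeta(v,\lambda v)\lambda\,\delta(x),
\]
which is~\eqref{eq:twist}. If $\lambda$ fixes $x$, then $\zeta(v,\lambda v)=\zeta(v,x)\lambda\zeta(x,v)\lambda^{-1}$, and thus
\begin{equation}\label{eq:local}
\delta\lambda\delta^{-1}=\zeta(v,x)\,\lambda\,\zeta(v,x)^{-1}\quad\text{for }\lambda\in\La_x.
\end{equation}

Take $\bz'\in\mathcal Z$ and a walk $f_1,\dots,f_r$ from $v$ to a vertex $x$. Put $a_j=\bz(f_j)$, $b_j=\bz'(f_j)$ and $c_j=a_1\cdots a_j$, with $c_0=1$. By~\eqref{eq:local} we have $\delta b_j\delta^{-1}=c_{j-1}b_jc_{j-1}^{-1}$. Therefore
\[
\delta_\bz\delta_{\bz'}(x)=(c_0b_1c_0^{-1})\cdots(c_{r-1}b_rc_{r-1}^{-1})\,c_r\,x=b_1a_1\cdots b_ra_r\,x=\delta_{\bz\bz'}(x).
\]
So $D$ is a finite group, and it normalizes $\La$ by~\eqref{eq:twist}.

Finally, $\Ga$ acts on $\mathcal Z$ by $(\gamma\bz)(f)=\gamma\bz(\gamma^{-1}f)\gamma^{-1}$, and
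\[
\gamma\delta_\bz\gamma^{-1}(x)=\zeta_{\gamma\bz}(\gamma v,x)\,x=\zeta_{\gamma\bz}(\gamma v,v)\,\delta_{\gamma\bz}(x).
\]
Thus $\Ga$ normalizes $\La D$. It follows that $\Ga D$ is a group in which $\Ga$ has finite index, and so it is discrete.
\end{proof}

We now have to find a twist that does not already belong to $\Ga$. Assume for the rest of the section that $F^+$ is intransitive. Let $\Omega_1$ be an orbit of $F^+$, and let $\Omega_2=\Omega\setminus\Omega_1$. Call the two parts of the bipartition of $T$ \emph{even} and \emph{odd}. Orient the edges with color in $\Omega_1$ from even to odd, and those with color in $\Omega_2$ from odd to even. Let $h$ be an integer-valued function on the vertices that increases by $1$ along each oriented edge.

If $g\in U(F)$ and $x,y$ are adjacent, then $\sigma(g,x)^{-1}\sigma(g,y)$ fixes the color of $\{x,y\}$. Hence the coset $\sigma(g,x)F^+$ does not depend on $x$, and it defines a homomorphism $U(F)\to F/F^+$. Let $U_1$ be the group of elements of its kernel that preserve both parts of the bipartition. Then $U_1$ has finite index in $U(F)$, contains all arc stabilizers, and preserves the orientation. Consequently $\eta(g)=h(gx)-h(x)$ is independent of $x$ for $g\in U_1$, and $\eta\colon U_1\to\ZZ$ is a homomorphism that vanishes on arc stabilizers.

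\begin{lemma}\label{lem:flow}
Let $\La\leq U_1$ be a lattice. Then $\eta(\La)\neq0$, and the quotient graph $\La\backslash T$ remains connected when any one edge is deleted.
\end{lemma}

\begin{proof}
Give the orbit of an oriented edge $f$ with color in $\Omega_i$ the weight $1/(|\Omega_i|\,|\La_f|)$. At any vertex $x$, the outgoing edges are those with color in one of $\Omega_1,\Omega_2$, and the incoming edges are those with color in the other. By the orbit-stabilizer theorem, the total outgoing weight and the total incoming weight at the vertex $\La x$ of $\La\backslash T$ both equal $1/|\La_x|$.

Let $W$ be a nonempty proper set of vertices of $\La\backslash T$. The numbers $1/|\La_x|$ have finite sum, so summing over $W$ shows that the weight of the edges leaving $W$ equals the weight of those entering $W$. As $\La\backslash T$ is connected, some edge leaves $W$ and some other edge enters $W$. This proves the second assertion. If $\eta(\La)=0$, then $h$ is defined on $\La\backslash T$, and no edge enters the set where $h\leq0$, a contradiction.
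\end{proof}

\begin{lemma}\label{lem:enlarge}
Let $\Ga$ be a lattice in $U(F)$, and suppose that $Z(\Ga_e)\neq1$ for some arc $e$. Then $\Ga$ is not maximal in $U(F)$.
\end{lemma}

\begin{proof}
Let $\Ga_1=\Ga\cap U_1$, and take a vertex $u$. Since $\Ga_u$ is finite, there is $R$ such that only the identity of $\Ga$ fixes pointwise the ball of radius $R$ about $u$. The same then holds for every vertex in $\Ga u$. By Lemma~\ref{lem:flow}, we can choose $v\in\Ga_1u$ with $h(v)-h(x)>R$ for both ends $x$ of $e$. Choose an integer $n$ with $n>h(v)-h(x)+R$ for both ends $x$.

Let $\La$ be the core in $\Ga$ of $\{\gamma\in\Ga_1\mid\eta(\gamma)\in n\ZZ\}$. It has finite index in $\Ga$ and contains every arc stabilizer of $\Ga$, so $\La_e=\Ga_e$. As $\La$ preserves $h$ modulo $n$, no arc of $\La e$ meets the ball of radius $R$ about $v$. As $\La$ preserves the orientation, $\La e$ and $\La\bar e$ are disjoint. Hence, for $1\neq z\in Z(\La_e)$, there is $\bz\in\mathcal Z$ that is trivial outside $\La e\cup\La\bar e$ and has $\bz(e)=z$. The twist $\delta_\bz$, based at $v$, fixes the ball of radius $R$ about $v$ pointwise.

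By Lemma~\ref{lem:flow}, some closed walk in $\La\backslash T$ based at $\La v$ traverses the image of $e$ exactly once. It lifts to a walk from $v$ to $\lambda v$ for some $\lambda\in\La$, and $\zeta_\bz(v,\lambda v)$ is a conjugate of $z^{\pm1}$. By~\eqref{eq:twist}, $\delta_\bz$ does not commute with $\lambda$, and so $\delta_\bz\neq1$. The choice of $R$ now gives $\delta_\bz\notin\Ga$. Thus the group $\Ga D$ of Lemma~\ref{lem:twist} is a proper overlattice of $\Ga$.
\end{proof}

\section{Characterization of overlattices}\label{sec:char}

In this section we determine the overlattices of certain lattices with symmetric local actions. As in proofs of theorems of Thompson--Wielandt type (see~\cite{vanBon}), we work with the components of the stabilizers. The extra information, which makes the argument succeed in higher rank, is the presence of the smaller lattice.

Let $X$ be a right-angled building with parameters $(q_i)_{i\in I}$, and let $\chi\colon X\to\prod_iZ_{q_i}$ be the natural homomorphism. Put $S=\prod_i\Sym(Z_{q_i})$. Let $\Ga(X)$ be the group of all $g\in\Aut_0(X)$ such that $\chi\circ g=s\circ\chi$ for some $s\in S$. This is a lattice of a familiar kind, arising from a complex of groups over a single chamber (compare~\cite{Thomas}).

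Given $s=(s_i)\in S$ and chambers $c,c'$ with $\chi(c')=s\chi(c)$, there is exactly one such $g$ with $gc=c'$. To see this, write a chamber as $cw$, where $w$ is a word whose letters lie in the groups $Z_{q_i}$. Read $w$ from the left, starting at $c$. When a letter $x\in Z_{q_i}$ is read at a chamber whose image under $\chi$ has $i$th coordinate $a$, replace it by $s_i(a+x)-s_i(a)$. We must have $g(cw)=c'w'$, where $w'$ is the resulting word. The rule respects deleting trivial letters, merging consecutive letters of the same type, and interchanging consecutive letters of adjacent types. So it defines a map $g$, whose inverse is obtained from $s^{-1}$.

Thus $\Ga(X)$ is chamber-transitive. Fix a chamber $c$, and let $R_i$ be its $i$-panel. Since $\chi$ is injective on $R_i$, the map $g\mapsto s$ gives compatible isomorphisms
\begin{equation}\label{eq:stab}
\Ga(X)_c\cong\prod_{j\in I}S_{q_j-1}\quad\text{and}\quad\Ga(X)_{R_i}\cong S_{q_i}\times\prod_{j\neq i}S_{q_j-1},
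\end{equation}
where the factor indexed by $i$ acts naturally on $R_i$ and the other factors act trivially on $R_i$.

\begin{lemma}\label{lem:building}
Suppose that $q_i\geq6$ for all $i\in I$. If $H\leq\Aut_0(X)$ is discrete and contains $\Ga(X)$, then $H=\Ga(X)$.
\end{lemma}

\begin{proof}
Let $B=H_c$ and $P_i=H_{R_i}$, and let $Q_i$ be the kernel of $P_i$ on $R_i$. Since $X$ is connected, $H=\langle P_i\mid i\in I\rangle$, and so no nontrivial subgroup of $B$ is normalized by every $P_i$. Let $\widehat Y_i\cong A_{q_i}$ be the derived subgroup of the factor $S_{q_i}$ in~\eqref{eq:stab}, and let $Y_i=\widehat Y_i\cap B\cong A_{q_i-1}$. Then $P_i=\widehat Y_iB$. For $j\neq i$, the group $Y_i$ lies in $Q_j$ and centralizes $\widehat Y_j$.

By Lemma~\ref{lem:comp}, $\Fit(B)=\Fit(P_i)$ for all $i$, whence $\Fit(B)=1$. Let $J$ be the set of those $i$ for which case~\eqref{comp:b} of that lemma applies to $P_i$, and denote the corresponding subgroups by $\widehat L_i$ and $L_i$. For $i\in J$, the group $Y_i$ acts faithfully on $L_i$, because $Y_i\cap Q_i=1$.

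We claim that $P_j$ normalizes $L_i$ whenever $i\in J$ and $j\neq i$. If $j\in J$, then $Y_i\leq Q_j$ centralizes $L_j$, and so $L_i\neq L_j$. In any case, therefore, $L_i$ is a component of $Q_j$. Let $\Delta$ be the set of its $P_j$-conjugates, and suppose that $\Delta'=\Delta\setminus\{L_i\}$ is nonempty. As $B$ normalizes $L_i$ and is maximal in $P_j$, the actions of $P_j$ on $\Delta$ and on $R_j$ are equivalent. In particular, $Y_i\leq Q_j$ fixes each member of $\Delta$.

The members of $\Delta'$ are components of $B$ other than $L_i$, so they lie in $Q_i$ and are centralized by $\widehat L_i$. Also, $\Delta'$ is $B$-invariant. Hence $P_i=\widehat L_iB$ acts on $\Delta'$. The simple group $\widehat Y_i$ acts on $\Delta'$ with $Y_i$ in the kernel, and therefore normalizes each $L'\in\Delta'$. Now $L'=L_i^g$ for some $g\in\widehat Y_j$, and $g$ centralizes $Y_i$. So $Y_i$ acts faithfully on $L'$. Thus $\widehat Y_i\cong A_{q_i}$ acts nontrivially on $L'\cong A_{q_i-1}$, contrary to~\eqref{eq:noaction}. This proves the claim.

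Let $\mathcal C$ be the set of components of $B$ other than the groups $L_i$. For each $j$, the components of $Q_j$ are the members of $\mathcal C$ and the groups $L_i$ with $i\in J\setminus\{j\}$. By the claim, $P_j$ permutes $\mathcal C$. So $\langle\mathcal C\rangle$ is normalized by every $P_j$, and $\mathcal C$ is empty. The socle of $B$ is therefore $\prod_{i\in J}L_i$. It is centralized by $\bigcap_{i\in I}Q_i$, which must then be trivial. Hence $|B|\leq\prod_i(q_i-1)!=|\Ga(X)_c|$, and $H=\Ga(X)B=\Ga(X)$.
\end{proof}

We turn to regular trees. Fix $m\geq6$. Let $n\geq2$, and let $\alpha\in\Aut(S_{m-1})$ and $\beta\in\Aut(S_m)$ satisfy $\alpha^2=1$ and $\beta^2=1$. Define $\Ga(n,\alpha,\beta)$ to be the group~\eqref{eq:amalgam} with
\[
P=S_m^n\quad\text{and}\quad B=S_{m-1}\times S_m^{n-1},
\]
where $\tau$ and $\psi$ act as follows. The element $\tau$ interchanges coordinates $j$ and $j+1$ for each odd $j<n$. The element $\psi$ interchanges them for each even $j<n$, and applies $\alpha$ to the first coordinate. Exactly one of $\tau$ and $\psi$ leaves coordinate $n$ in place, and this element applies $\beta$ to that coordinate.

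A normal subgroup of $P$ contained in $B$ has trivial first coordinate. If it is invariant under $\tau$ and $\psi$, then all its coordinates are trivial. So $\Ga(n,\alpha,\beta)$ is a vertex-transitive lattice in $\Aut(T_{m+1})$. Its local action is $S_m$, given by the first coordinate.

\begin{lemma}\label{lem:tree}
Let $k\geq3$, and let $H$ be an overlattice of $\Ga=\Ga(k,\alpha,1)$ in $\Aut(T_{m+1})$. Then, for some $n\geq k$ and some $\beta$, the group $H$ lies in a copy of $\Ga(n,\alpha,\beta)$ in $\Aut(T_{m+1})$ that has the same base vertex $v$ and the same elements $\psi$ and $\tau$ as $\Ga$.
\end{lemma}

\begin{proof}
Let $P=H_v$ and $B=H_v\cap H_{\psi v}$, and let $Q$ be the kernel of $P$ on the neighbors of $v$. As $S_m$ is maximal in $S_{m+1}$, the local action of $H$ is $S_m$ or $S_{m+1}$. In the first case $\tau$ normalizes $P$ and $H=\langle P,\psi,\tau\rangle$, and in the second $H=\langle P,\psi\rangle$. In both cases $\psi$ normalizes $B$.

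Apply Lemma~\ref{lem:comp} to the action of $P$ on the orbit of $\psi v$. The group $\Fit(P)=\Fit(B)$ is normal in $H$, and so is trivial. In case~\eqref{comp:a} of that lemma, the socle of $P$ would also be normal in $H$, which is impossible. Hence case~\eqref{comp:b} holds, with subgroups $\widehat L$ and $L$.

Suppose first that the local action is $S_{m+1}$. The components of $B$ other than $L$ and $L^\psi$ lie in $Q$, and are permuted by $B$, $\psi$ and $\widehat L$. They generate a normal subgroup of $H$, so there are none. Since $B$ induces $S_m$ on each of $L$ and $L^\psi$, we obtain $|B|\leq(m!)^2$. But $H$ is arc-transitive, and the stabilizer of the arc $(v,\tau v)$ in $\Ga$ has order $(m!)^k$, a contradiction.

Thus the local action is $S_m$, and so $\widehat L\cong A_m$ and $L\cong A_{m-1}$. Let $\widehat Y\cong A_m$ be the derived subgroup of the first factor of $\Ga_v$, and let $Y=\widehat Y\cap B$. Then $Y$ acts faithfully on $L$ and is normalized by $\psi$, so it acts faithfully on $L^\psi$. If $L^\psi\neq L$, then $L^\psi\leq Q$ is normalized by $\widehat LB=P$, and $\widehat Y$ acts nontrivially on it, contrary to~\eqref{eq:noaction}. Hence $\psi$ normalizes $L$. Consequently it normalizes $Q=C_B(L)$ and permutes the components of $Q$. It acts on $B/Q\cong S_{m-1}$ as $\alpha$, because $B\cap\Ga$ maps onto $B/Q$.

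Form the sequence
\[
M_1=\widehat L,\quad M_2=M_1^\tau,\quad M_3=M_2^\psi,\quad M_4=M_3^\tau,\quad\dots,
\]
stopping at the first term $M_n$ that is normalized by the involution to be applied next. If we regard $\psi$ as fixing $M_1$, then $\psi$ and $\tau$ are involutory permutations of the components of $P$, and $M_1,\dots,M_n$ are the distinct members of one orbit of the group they generate. Each $M_j$ is normal in $P$, by induction on $j$. Indeed, $\tau$ normalizes $P$, and if $M_j\leq Q$ is normal in $P$, then $M_j^\psi\leq Q$ is normalized by both $B$ and $\widehat L$. The remaining components of $P$ are permuted by $P$, $\psi$ and $\tau$, so there are none. Hence $P$ acts faithfully on $M_1\times\dots\times M_n$.

Identify $M_1$ with $A_m$ through the local action, and transport this identification along the sequence by $\tau$ and $\psi$. Let $\pi_j\colon P\to\Aut(A_m)$ be the action on $M_j$. Then $\pi_1(P)=S_m$. For $j\geq2$ we have $\pi_j(P)=\pi_j(B)$, as $\widehat L\leq\ker\pi_j$. It follows inductively that $\pi_j(P)=S_m$ for all $j$. So $(\pi_1,\dots,\pi_n)$ embeds $P$ in $S_m^n$, with $B$ the preimage of $S_{m-1}\times S_m^{n-1}$, and $n\geq k$ since $|P|\geq(m!)^k$. By construction, $\tau$ and $\psi$ act on the coordinates as they do in $\Ga(n,\alpha,\beta)$, where $\beta$ is induced by the involution that normalizes $M_n$. Lemma~\ref{lem:incl} completes the proof.
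\end{proof}

\section{Examples}\label{sec:examples}

The first two examples realize groups satisfying the hypotheses of Theorem~\ref{Thm}\,\eqref{Thm:no} as full automorphism groups.

\begin{example}\label{exam:tree}
Let $d\geq3$ and $F=\langle(1\,2)\rangle\leq\Sym(\Omega)$. Then $F^+=F$ is a nontrivial intransitive $2$-group. Let $X$ be the tree obtained from $T_d$ by replacing each edge of color $a\geq3$ with a path of length $a-1$. The vertices of $T_d$ are the vertices of $X$ of valency $d$, and the lengths of the paths between them determine all colors except $1$ and $2$. Hence $\Aut(X)=U(F)$.
\qed
\end{example}

\begin{example}\label{exam:davis}
Let $X$ be the Davis complex of the right-angled Coxeter group $Z_2^2*Z_2^2$. It is a tree of squares in which each vertex is a corner of exactly two squares. Taking the squares as vertices and the corners as edges gives $T_4$. Color it so that $\{1,3\}$ and $\{2,4\}$ are the pairs of opposite corners in each square. Then $\Aut(X)=U(F)$, where $F=\langle(1\,2\,3\,4),(1\,3)\rangle\cong D_8$. Here $F^+=\langle(1\,3),(2\,4)\rangle$ is nontrivial and intransitive.
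\qed
\end{example}

The next two examples are for Theorem~\ref{Thm2}\,\eqref{Thm2:wang}.

\begin{example}\label{exam:small}
Let $d=3$ and $F=\langle(1\,2)\rangle$, or let $d=4$ and $F=D_8$. In each case $F$ is maximal in $S_d$. By Lemma~\ref{lem:free}, applied to the trivial group, $U(F)$ has a vertex-transitive lattice with local action $F$. Applying Lemma~\ref{lem:enlarge} repeatedly, which is possible because arc stabilizers are nontrivial $2$-groups, we obtain such a lattice $\Ga$ with $|\Ga_v|>2^4\cdot3^6$.

Let $H$ be an overlattice of $\Ga$ in $\Aut(T_d)$. By Lemma~\ref{lem:bound}, its local action is not $S_d$, so $\sigma(g,v)\in F$ for all $g\in H_v$. For any $g\in H$ and any vertex $x$, choose $\gamma,\gamma'\in\Ga$ with $\gamma v=x$ and $\gamma'gx=v$. Then $\sigma(\gamma'g\gamma,v)\in F$, and so $\sigma(g,x)\in F$. Thus $H\leq U(F)$, and $H$ is not maximal by Lemma~\ref{lem:enlarge}. Hence $\Ga$ lies in no maximal lattice of $\Aut(T_d)$.
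\qed
\end{example}

\begin{example}\label{exam:large}
Let $m\geq6$ and $\Ga=\Ga(3,1,1)\leq\Aut(T_{m+1})$. By Lemma~\ref{lem:tree}, every overlattice of $\Ga$ lies in a copy of some $\Ga(n,1,\beta)$. Consider the embedding
\[
S_m^n\to S_m^{2n},\quad(x_1,\dots,x_n)\mapsto\bigl(x_1,\dots,x_n,\beta(x_n),\dots,\beta(x_1)\bigr).
\]
It preserves the first coordinate, and it intertwines the actions of $\psi$ and $\tau$ in $\Ga(n,1,\beta)$ with those in $\Ga(2n,1,1)$. Indeed, interchanging coordinates $n$ and $n+1$ has the effect of applying $\beta$ to $x_n$, and the last coordinate is unchanged by $\psi$ because $\alpha=1$. By Lemma~\ref{lem:incl}, $\Ga(n,1,\beta)$ is a proper subgroup of a copy of $\Ga(2n,1,1)$. Therefore $\Ga$ lies in no maximal lattice.
\qed
\end{example}

The doubling in Example~\ref{exam:large} depends on extending $\alpha$ to $S_m$. The outer automorphism of $S_6$ does not extend to $S_7$, and this gives Theorem~\ref{Thm2}\,\eqref{Thm2:km}.

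\begin{example}\label{exam:eight}
Let $m=7$ and $k\geq3$, let $\alpha$ be an outer automorphism of $S_6$ of order $2$, and let $\Ga=\Ga(k,\alpha,1)\leq\Aut(T_8)$. This is a uniform lattice of covolume $(7!)^{-k}$, and we claim that it is maximal. By Lemma~\ref{lem:tree}, it suffices to show that $n=k$ whenever $\Ga$ lies in a group $\Ga(n,\alpha,\beta)$ as described there.

Let $\pi_1,\dots,\pi_n$ be the coordinates on $\Ga(n,\alpha,\beta)_v=S_7^n$, and let $X_1,\dots,X_k$ be the factors $A_7$ of the socle of $\Ga_v$. Let $Y\cong A_6$ be the stabilizer of $\psi v$ in $X_1$, on which $\psi$ acts as $\alpha$. Suppose that $\pi_j(X_1)\neq1$ for some $j\geq2$, so that $\pi_j$ maps $X_1$ isomorphically onto $A_7$. There are $j'\geq2$ and $\theta\in\{1,\beta\}$ with
\[
\pi_{j'}(y^\psi)=\theta(\pi_j(y))\quad\text{for all }y\in Y.
\]
Then $\pi_{j'}$ also maps $X_1$ isomorphically onto $A_7$, and $\pi_{j'}^{-1}\theta\pi_j$ is an automorphism of $X_1$ that restricts to $\alpha$ on $Y$. But an automorphism of $A_7$ preserving $A_6$ is induced by an element of $S_6$, whereas the restriction of $\alpha$ to $A_6$ is not.

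Hence $X_1$ is the first factor $A_7$ of the socle of $S_7^n$. Conjugating alternately by $\tau$ and $\psi$, we see that $X_j$ is the $j$th factor for every $j\leq k$. The involution that leaves coordinate $k$ of $\Ga_v$ in place normalizes $X_k$. So it also leaves coordinate $k$ of $S_7^n$ in place, and $n=k$, as claimed.

With a suitable coloring, $\Ga$ lies in $U(F)$, where $F=S_7$ is a point stabilizer in $S_8$. Here $F^+=F$ is nontrivial and intransitive, and yet $U(F)$ has maximal lattices.
\qed
\end{example}

\section{Proof of main results}\label{sec:sum}

We begin with Theorem~\ref{Thm}\,\eqref{Thm:no}. Lemma~\ref{lem:free}, applied to the trivial group, gives a uniform lattice in $U(F)$. Now let $\Ga$ be any lattice in $U(F)$. If all its arc stabilizers are trivial, then it lies in the lattice $H$ of Lemma~\ref{lem:free}, and $H\neq\Ga$ because $F$ has a nontrivial point stabilizer. Suppose then that $\Ga_e\neq1$ for some arc $e$. An element of $U(F)$ of prime order other than $p$ that fixes an arc also fixes all neighbors of both its ends, so by connectedness no such element exists. Thus $\Ga_e$ is a $p$-group. It has nontrivial center, and $\Ga$ is not maximal by Lemma~\ref{lem:enlarge}.

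For Theorem~\ref{Thm}\,\eqref{Thm:yes}, Lemma~\ref{lem:building} shows that $\Ga(X)$ is maximal in $\Aut_0(X)$. An element of $\Aut(X)$ permutes $I$ preserving the parameters $q_i$. It also preserves adjacency in $I$, since distinct $i$ and $j$ are adjacent exactly when $\langle Z_{q_i},Z_{q_j}\rangle$ is finite. Let $E$ be the finite group of all permutations of $I$ with these two properties. It acts on the graph product by permuting the factors, so $\Aut(X)=\Aut_0(X)\rtimes E$, and $E$ normalizes $\Ga(X)$. If $H$ is an overlattice of $\Ga(X)E$, then $H\cap\Aut_0(X)=\Ga(X)$ by Lemma~\ref{lem:building}, and so $H=\Ga(X)E$. Thus $\Ga(X)E$ is maximal in $\Aut(X)$.

Corollary~\ref{cor-1} is obtained by applying Theorem~\ref{Thm}\,\eqref{Thm:no} to Examples~\ref{exam:tree} and~\ref{exam:davis}, and Corollary~\ref{cor-2} is a special case of Theorem~\ref{Thm}\,\eqref{Thm:yes}. Finally, Examples~\ref{exam:small} and~\ref{exam:large} prove Theorem~\ref{Thm2}\,\eqref{Thm2:wang}, and Example~\ref{exam:eight} proves Theorem~\ref{Thm2}\,\eqref{Thm2:km}.
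\qed

\end{document}
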